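\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Vc}{\operatorname{Vec}}
\newcommand{\zb}{\overline{z}}
\begin{document}

\title{On generating sequences for the two-dimensional stationary
Schr\"{o}dinger equation with an arbitrary potential and global convergence of
Taylor series in formal powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a simply connected plane domain and $\nu$ a locally bounded
potential in $\Omega$, real or complex, with arbitrary behavior near the
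boundary. We prove that the equation $(-\Delta+\nu)u=0$ has a complex solution
without zeros. From any such solution we construct a Bers generating sequence
in all of $\Omega$, whose members are sums of geometrically convergent series
of iterated integrals. Every solution of the equation equals its Taylor series
in the resulting formal powers throughout $\Omega$. This removes Condition S,
and the later separability condition, from a construction of V. V. Kravchenko,
and replaces local completeness by the basis property. The proof gives the
expansion and Runge theorems for bicomplex Vekua equations. We also show that
an infinite process is unavoidable: if the particular solution satisfies no
algebraic differential equation, no second solution can be obtained from it by
finitely many quadratures.

\textbf{Keywords}: Schr\"{o}dinger equation, pseudoanalytic functions,
bicomplex Vekua equation, generating sequence, formal powers, Runge theorem

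MSC: 30G20, 30G35, 35J10, 35C10, 12H05
\end{abstract}

\section{Introduction}

A function theory can be judged by what it asserts to exist and by what it
allows one to write down. For analytic functions there is little difference,
because the powers of $z$ are at hand and everything is expanded in them. In
the theory of pseudoanalytic functions of L. Bers \cite{Bers} and I. N. Vekua
\cite{Vekua} the difference is considerable. The formal powers of Bers are
computed from a generating sequence, which consists of solutions of infinitely
many Vekua equations. Bers proved that such a sequence exists in relatively
compact subdomains. The expansion and Runge theorems \cite{AB,BersFP} were
obtained for generating pairs defined in the whole plane and regular at
infinity.

In \cite{K05} V. V. Kravchenko applied this theory to the equation
\begin{equation}
(-\Delta+\nu)u=0. \label{Schr}
\end{equation}
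Suppose that it has a nonvanishing real solution $f_0=f_0(\rho)$, where
$\Delta\rho/|\nabla\rho|^2$ depends on $\rho$ only (Condition S). Then a
generating sequence is found in closed form and gives a locally complete system
of solutions. Global completeness was left open.

Condition S was later relaxed to $f_0=S(s)T(t)$ with $s+it$ analytic
\cite{K06,APFT}, and further examples were derived from these in \cite{KT}. For
a positive $f_0$ which is smooth up to the boundary, global results were
deduced from the theorems of Bers, see \cite{APFT,CKR}. The construction of a
generating sequence for a general $f_0$ is described in \cite{CKR} as unknown.
Less is available when $f_0$ is complex, as it must be if $\nu$ is complex or
if (\ref{Schr}) has no positive solution. The Vekua equation is then bicomplex
and the similarity principle is lost. Completeness theorems were obtained by
means of transmutation operators for $f_0$ separable in cartesian variables
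\cite{CKM,CKT} and for radial $f_0$ \cite{VB}. The general expansion and Runge
theorems are recorded as an open problem in \cite{CK}. For potentials with a
suitable holomorphic continuation in two variables there is also the classical
method of integral operators \cite{VekuaNew}.

Our main result, Theorem \ref{ThMain}, needs none of these assumptions. For any
simply connected domain, any locally bounded potential and any nonvanishing
solution $f_0$, it gives a formula for a generating sequence in the whole
domain. The corresponding solutions of (\ref{Schr}) form a basis of the space
of all solutions, and they are complete in every simply connected subdomain. A
nonvanishing complex solution always exists (Theorem \ref{ThNonvan}).

The proof rests on three observations. The substitution
$W=e^{h}(z-\zeta)^nw$ with an analytic $h$ multiplies the coefficient of a
Vekua equation by an oscillating factor. First we show (Subsection 3.2) that
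one lacunary series $h$ makes the integral equation for $w$ a contraction in
the whole domain, for all $n$ and $\zeta$ at once. Second, the values of the
solutions $w$ on the diagonal $z=\zeta$, multiplied by $e^h$, form a generating
sequence (Subsection 4.1). Third, the remainder of the Taylor series satisfies
an integral equation with the same operator, and this gives convergence
(Subsection 4.2). For $h=0$ and a complex coefficient of compact support our
solutions are the global formal powers of Bers. The use of oscillation to make
such operators small comes from inverse problems, see \cite{BU} for linear
phases and \cite{Bukhgeim} for nonlinear ones. What we add is a single phase
which works uniformly in $n$ and $\zeta$ and for an arbitrary growth of the
coefficient.

Our formula contains an infinite series, while that of \cite{K05} is finite. In
Section 5 we prove that a finite construction for all $f_0$ is impossible. We
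also show (Example \ref{ExPeriodic}) that the system of \cite{K05} need not be
globally complete. Thus a different generating sequence may be needed even
under Condition S.

\section{Background from pseudoanalytic function theory}

The definitions and facts given here without proof are due to Bers \cite{Bers}.
For their bicomplex form see \cite[Section 3]{CK}. A domain $\Omega$ is assumed
simply connected only where this is stated. Normal convergence means uniform
convergence on compact subsets. All coefficients are measurable.

\subsection{Bicomplex numbers and generating pairs}

Let $z=x+iy\in\mathbb{C}$, $\partial_{\zb}=\frac12(\partial_x+i\partial_y)$ and
$\partial_z=\frac12(\partial_x-i\partial_y)$. Let $j$ be a second imaginary
unit commuting with $i$. The numbers $\alpha+j\beta$ with real $\alpha,\beta$
are called scalars. Complex potentials and solutions of (\ref{Schr}) are
regarded as scalar functions. The algebra $\mathbb{B}$ consists of the elements
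$W=u+iv$ with scalar $u=\Sc W$ and $v=\Vc W$, and $\overline{W}=u-iv$. For real
$\nu$ and $f_0$ one may read $\mathbb{C}$, $\operatorname{Re}$,
$\operatorname{Im}$ instead of $\mathbb{B}$, $\Sc$, $\Vc$.

Replacing $j$ by $\pm i$ in $W$ we obtain $W^{\pm}\in\mathbb{C}$. The map
$W\mapsto(W^+,W^-)$ is an isomorphism onto $\mathbb{C}\times\mathbb{C}$, and
$(\overline{W})^{\pm}=\overline{W^{\mp}}$. We put $|W|=\max|W^{\pm}|$. Then
$|\overline W|=|W|$ and $|VW|\leq|V||W|$, with equality if $V\in\mathbb{C}$ or
$V$ is a scalar.

Consider the Vekua equation
\begin{equation}
W_{\zb}=b\overline{W} \label{Vek}
\end{equation}
with a locally bounded $b:\Omega\to\mathbb{B}$. Solutions of (\ref{Vek}) and of
(\ref{Schr}) are continuous functions satisfying the equation in the sense of
distributions. In the rest of this section $b$ is locally H\"{o}lder
continuous. Then solutions of (\ref{Vek}) have locally H\"{o}lder continuous
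first derivatives, which obey the interior Schauder estimates.

\begin{definition}
Two solutions $F,G$ of (\ref{Vek}) form a generating pair if
$\Vc(\overline{F}G)\neq0$ in $\Omega$, that is, if their values at each point
are a basis of $\mathbb{B}$ over the scalars.
\end{definition}

The coefficients $A$ and $B$ of the pair are determined by
$F_z=AF+B\overline{F}$ and $G_z=AG+B\overline{G}$. If $W=\phi F+\psi G$ is a
solution of (\ref{Vek}), with scalar $\phi$ and $\psi$, its $(F,G)$-derivative
is
\[
\dot{W}=\phi_zF+\psi_zG=W_z-AW-B\overline{W}.
\]
It vanishes identically only when $\phi$ and $\psi$ are constant, and it
satisfies
\begin{equation}
w_{\zb}=-B\overline{w}. \label{Succ}
\end{equation}
In a simply connected domain each solution $w$ of (\ref{Succ}) is the
derivative of a unique solution of (\ref{Vek}) vanishing at a given point
$\zeta$. This solution is denoted by $\int_\zeta^zw\,d_{(F,G)}t$.

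A generating pair for (\ref{Succ}) is called a successor of $(F,G)$. The
adjoint pair is
$(F,G)^*=(-2\overline F,2\overline G)/(F\overline G-\overline FG)$. We have
$(F,G)^{**}=(F,G)$, and if $(F_1,G_1)$ is a successor of $(F,G)$, then
$(F,G)^*$ is a successor of $(F_1,G_1)^*$.

\subsection{Generating sequences and formal powers}

A generating sequence is a sequence $(F_m,G_m)$, $m\in\mathbb{Z}$, in which
each pair is a successor of the preceding one. We say that $(F_0,G_0)$ is
embedded in it. Only the pairs with $m\geq0$ enter the following definitions.
Put $W^{[0]}=W$, and let $W^{[m+1]}$ be the $(F_m,G_m)$-derivative of
$W^{[m]}$. The formal power $Z_m^{(0)}(a,\zeta;z)$ is the combination of $F_m$
and $G_m$ with constant scalar coefficients which equals $a$ at $\zeta$, and
\begin{equation}
Z_m^{(n)}(a,\zeta;z)=n\int_\zeta^zZ_{m+1}^{(n-1)}(a,\zeta;t)\,d_{(F_m,G_m)}t.
\label{Rec}
\end{equation}
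In a multiply connected domain this defines the formal powers near $\zeta$. The
index $m=0$ is omitted. Thus $W=Z^{(n)}(a,\zeta;\cdot)$ is the only solution
with
\begin{equation}
W^{[k]}(\zeta)=0\quad(k<n),\qquad W^{[n]}(\zeta)=n!\,a,\qquad W^{[n+1]}\equiv0.
\label{Char}
\end{equation}
The Taylor series of a solution $W$ is $\sum_nZ^{(n)}(a_n,\zeta;z)$ with
$a_n=W^{[n]}(\zeta)/n!$. We shall use two elementary lemmas.

\begin{lemma}
\label{LemAs}If a solution of (\ref{Vek}) satisfies
$W=a(z-\zeta)^n+o(|z-\zeta|^n)$ as $z\to\zeta$, where $n\geq1$, then
$\dot W=na(z-\zeta)^{n-1}+o(|z-\zeta|^{n-1})$.
\end{lemma}

\begin{proof}
As $\varepsilon\to0$, the functions $\varepsilon^{-n}W(\zeta+\varepsilon z)$
tend to $az^n$ uniformly for $|z|\leq2$. They solve Vekua equations whose
coefficients $\varepsilon b(\zeta+\varepsilon z)$ are bounded in a H\"{o}lder
norm. By the interior estimates they converge in $C^1$ for $|z|\leq1$. This
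gives the required formula for $W_z$, and
$AW+B\overline W=O(|z-\zeta|^n)$.
\end{proof}

\begin{lemma}
\label{LemConf}Let $\Phi:\Omega\to\widehat\Omega$ be analytic, $\Phi'\neq0$,
and let $(\widehat F_m,\widehat G_m)$ be a generating sequence in a simply
connected domain $\widehat\Omega$. Then $F_m=(\Phi')^m\widehat F_m\circ\Phi$,
$G_m=(\Phi')^m\widehat G_m\circ\Phi$ is a generating sequence in $\Omega$, and
\[
Z^{(n)}(a,\zeta;z)=\widehat Z^{(n)}\left(a\Phi'(\zeta)^{-n},\Phi(\zeta);\Phi(z)\right).
\]
\end{lemma}

\begin{proof}
By the chain rule the coefficients $b_{m+1}$ and $B_m$ are obtained from
$\widehat b_{m+1}\circ\Phi$ and $\widehat B_m\circ\Phi$ on multiplication by
the same factor $(\Phi')^{m+1}(\overline{\Phi'})^{-m}$. Hence $b_{m+1}=-B_m$.
For $W=\widehat W\circ\Phi$ the formula $\dot W=\phi_zF+\psi_zG$ gives
$W^{[m]}=(\Phi')^m\widehat W^{[m]}\circ\Phi$ by induction. It remains to use
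(\ref{Char}).
\end{proof}

\section{The Schr\"{o}dinger equation and Vekua equations with oscillating
coefficients}

\subsection{Reduction to a Vekua equation}

We recall the reduction from \cite{K05}. Let $\nu$ be locally bounded. Then
solutions of (\ref{Schr}) belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$, so
their first derivatives are locally H\"{o}lder continuous. If $f_0$ is a
nonvanishing solution, $(F,G)=(f_0,i/f_0)$ is a generating pair for the main
Vekua equation
\begin{equation}
W_{\zb}=\frac{\partial_{\zb}f_0}{f_0}\,\overline W, \label{Main}
\end{equation}
with $A=0$ and $B=\partial_zf_0/f_0$. For $W=\phi f_0+i\psi/f_0$ this equation
means that $\psi_x=-f_0^2\phi_y$ and $\psi_y=f_0^2\phi_x$. Equation
(\ref{Schr}) for $u=\phi f_0$ means that
$\operatorname{div}(f_0^2\nabla\phi)=0$. So in a simply connected domain the
solutions of (\ref{Schr}) are exactly the scalar parts of solutions of
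(\ref{Main}), and $u=\Sc W$ determines $W$ up to a multiple of $i/f_0$.
Moreover, $\dot W=2f_0\partial_z(u/f_0)$ and
\begin{equation}
\int_\zeta^zw\,d_{(F,G)}t=f_0(z)\Sc\int_\zeta^z\frac{w}{f_0}\,dt
+\frac{i}{f_0(z)}\Vc\int_\zeta^zf_0w\,dt. \label{Anti}
\end{equation}

\subsection{Admissible phases}

Let $X$ be the Banach algebra of functions $w:\mathbb{C}\to\mathbb{B}$ with the
finite norm $\|w\|=\sup|w|+[w]_{1/2}$, where $[w]_\alpha$ is the H\"{o}lder
seminorm with exponent $\alpha$. For $g$ of compact support put
\[
Tg(z)=\frac1\pi\int_{\mathbb{C}}\frac{g(t)}{z-t}\,d\sigma(t),
\]
where $\sigma$ is the area measure. If $g\in L^p$, $2<p<\infty$, then
$\partial_{\zb}Tg=g$, $Tg=O(1/|z|)$ at infinity, and
$[Tg]_{1-2/p}\leq C_p\|g\|_{L^p}$, see \cite[Chapter I]{Vekua}. Together with
H\"{o}lder's inequality this gives
\begin{equation}
\|Tg\|\leq C_0R^{1/2}\|g\|_{L^4}\qquad\text{if }g=0\text{ for }|z|>R,\quad R\geq1.
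\label{TL4}
\end{equation}
Here and below $C$, $C_0$, $C_1$ are absolute constants.

\begin{definition}
\label{DefAdm}Let $h:\Omega\to\mathbb{C}$ be analytic and
$E_{n,\zeta}(z)=e^{h(z)}(z-\zeta)^n$. We call $h$ an admissible phase for $b$
if there is a locally finite partition of $\Omega$ into measurable sets
$\Omega_0,\Omega_1,\ldots$, relatively compact in $\Omega$, such that the
operators
\[
K_{n,\zeta,l}\,w=T\left(1_{\Omega_l}\,b\,
\frac{\overline{E_{n,\zeta}}}{E_{n,\zeta}}\,\overline w\right)
\]
have norm at most $2^{-l-3}$ in $X$ for all integers $l,n\geq0$ and all
$\zeta\in\Omega$.
\end{definition}

The existence of such phases depends on the following estimate, in which $n$
and $\zeta$ do not appear on the right-hand side.

\begin{lemma}
\label{LemOsc}Let $0<r<s\leq R$, $R\geq1$, $\zeta\in\mathbb{C}$, and let
$N\geq2$, $n\geq0$ be integers. Put $E=\exp((z/r)^N)(z-\zeta)^n$. Let
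$\omega=\overline E/E$ for $r\leq|z|\leq s$ and $\omega=0$ elsewhere. Then
\[
\|T(\omega w)\|\leq C_1R^4N^{-1/45}\|w\|,\qquad w\in X.
\]
\end{lemma}

\begin{proof}
Put $\delta=N^{-1/3}$. We first prove that for $\psi\in C^1$
\begin{equation}
\left|\int\omega\psi\,d\sigma\right|\leq CR^4\delta\,(\sup|\psi|+\sup|\nabla\psi|).
\label{Osc}
\end{equation}
In the annulus $\omega_z=-g\omega$, where $g=p+q$, $p=Nz^{N-1}/r^N$ and
$q=n/(z-\zeta)$. Let $d=\max(\delta,|\zeta|-R)$. Remove from the annulus the
points at which
\[
|z|<r+\delta,\qquad\text{or}\qquad\big||z|-|\zeta|\big|<\delta,\qquad
\text{or}\qquad\frac{n}{2(d+2R)}<|p|<\frac{2n}{d}.
\]
Each condition restricts $|z|$ to an interval. The part of the third interval
lying in $[0,R]$ has length at most
$R\log(12R/\delta)/(N-1)\leq24R^2\delta$. Hence the removed set has area at
most $CR^3\delta$.

The remaining set $\Pi$ consists of at most three annuli. On $\Pi$ we have
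$d\leq|z-\zeta|\leq d+2R$, so either $|p|\leq|q|/2$ or $|p|\geq2|q|$.
Therefore, with $\mu=\max(|p|,|q|)$,
\[
|g|\geq\frac{\mu}{2},\qquad|g'|\leq\frac{N\mu}{\delta},\qquad
\mu\geq|p|\geq\frac NR\left(1+\frac\delta R\right)^N\geq\frac{N^2\delta}{R^2}.
\]
It follows that $|1/g|$ and $|(1/g)'|$ do not exceed $4R^2\delta$ on $\Pi$.
Integrating the identity $\omega\psi=\omega(\psi/g)_z-(\omega\psi/g)_z$ over
$\Pi$ and applying Green's formula to the last term, we obtain (\ref{Osc}).

Now let $0<\varepsilon<1$ and $\|w\|=1$. Mollification gives $w_\varepsilon$
with $|w_\varepsilon|\leq1$, $|w-w_\varepsilon|\leq\varepsilon^{1/2}$ and
$|\nabla w_\varepsilon|\leq C\varepsilon^{-1/2}$. The kernel
$k_\varepsilon(t)=\overline t/(|t|^2+\varepsilon^2)$ differs from $1/t$ by
$\pi^2\varepsilon$ in $L^1(\mathbb{C})$. Applying (\ref{Osc}) to
$\psi(t)=k_\varepsilon(z-t)w_\varepsilon(t)$ we find
\[
\sup|T(\omega w)|\leq C\left(R\varepsilon^{1/2}+\varepsilon
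+R^4N^{-1/3}\varepsilon^{-2}\right).
\]
For $\varepsilon=N^{-2/15}$ this is at most $CR^4N^{-1/15}$. Also
$[T(\omega w)]_{3/4}\leq C\|\omega w\|_{L^8}\leq CR^{1/4}$. The inequality
$[v]_{1/2}\leq(2\sup|v|)^{1/3}[v]_{3/4}^{2/3}$ completes the proof.
\end{proof}

\medskip

From now on $D$ denotes the unit disk or the plane, and $R_D\in\{1,\infty\}$ is
its radius. For a locally bounded $b$ in $D$ we construct a phase as follows.

\begin{enumerate}
\item Take $0<r_1<r_2<\cdots\to R_D$ with $r_1<1$ so small that
$C_0\|b\|_{L^4(\Omega_0)}\leq1/8$, where $\Omega_0=\{|z|<r_1\}$. For $l\geq1$
put $\Omega_l=\{r_l\leq|z|<r_{l+1}\}$ and $R_l=\max(1,r_{l+1})$.

\item Put $s_0=0$. For $l\geq1$ take $s_l\in(r_l,r_{l+1})$ and $b_l\in X$ such
that
\[
C_0R_l^{1/2}\,\|b-b_l1_{\{|z|\leq s_l\}}\|_{L^4(\Omega_l)}\leq2^{-l-4}.
\]
If $b$ is locally H\"{o}lder continuous with exponent $1/2$, one can take
$b_l=b$ on $\Omega_l$.

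\item For $l=1,2,\ldots$ put $H_l=\sum_{1\leq k<l}N_ks_l^{N_k-1}r_k^{-N_k}$,
and let $N_l\geq2$ be the least integer for which
\[
N_ls_{l-1}^{N_l-1}r_l^{-N_l}\leq2^{-l},\qquad
C_1R_l^4N_l^{-1/45}\|b_l\|(3+2H_l)\leq2^{-l-4}.
\]
\end{enumerate}

\begin{proposition}
\label{PrDisk}The series
\begin{equation}
h(z)=\sum_{l=1}^\infty\left(\frac{z}{r_l}\right)^{N_l} \label{Phase}
\end{equation}
converges normally in $D$ and is an admissible phase for $b$.
\end{proposition}

\begin{proof}
Denote its terms by $h_l$. The first inequality of step 3 says that
$|h_l'|\leq2^{-l}$ for $|z|\leq s_{l-1}$. So the series converges, and
$|(h-h_l)'|\leq H_l+1$ for $|z|\leq s_l$. In this disk put
$\theta_l=\exp(-2i\operatorname{Im}(h-h_l))$, and continue $\theta_l$ outside
as a constant on each ray. It has modulus one and Lipschitz constant at most
$2H_l+2$, whence $\|\theta_l\|\leq3+2H_l$.

The bound for $K_{n,\zeta,0}$ follows from (\ref{TL4}). Let $l\geq1$. By
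(\ref{TL4}) and step 2, $K_{n,\zeta,l}w$ differs by at most $2^{-l-4}\|w\|$
from $T(\omega b_l\theta_l\overline w)$, where $\omega$ is the function of
Lemma \ref{LemOsc} for $r_l$, $s_l$, $N_l$. By that lemma and step 3 the norm
of the latter function is also at most $2^{-l-4}\|w\|$.
\end{proof}

\medskip

This suffices for the main theorem. The next statement extends Theorems
\ref{ThNonvan}, \ref{ThSeq} and \ref{ThExp} to all domains.

\begin{proposition}
\label{PrAny}Every locally bounded $b$ in any domain $\Omega$ has an admissible
phase.
\end{proposition}

\begin{proof}
Take a locally finite partition of $\Omega$ into relatively compact dyadic
squares $\Omega_l\subset\{|z|\leq R_l\}$, $R_l\geq1$. Choose $b_l\in X$,
supported in a closed square $Q_l$ interior to $\Omega_l$, with
$C_0R_l^{1/2}\|b-b_l\|_{L^4(\Omega_l)}\leq2^{-l-4}$. Let
$r_l=\operatorname{dist}(0,Q_l)>0$ and $h_l=(z/r_l)^{N_l}$, where $N_l\geq2$
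and $C_1R_l^4N_l^{-1/45}\|b_l\|\leq2^{-l-5}$. By Lemma \ref{LemOsc} and
(\ref{TL4}) there are $\varepsilon_l>0$ such that $h$ is admissible whenever
$|h-h_l|\leq\varepsilon_l$ on $Q_l$ for all $l$.

Call a hole of a compact set $Y\subset\Omega$ a component of
$\Omega\setminus Y$ which is relatively compact in $\Omega$. Exhaust $\Omega$
by compact sets $\emptyset=Y_0\subset Y_1\subset\cdots$ without holes such that
each $Q_l$ either lies in $Y_k$ or is disjoint from it. Such sets are obtained
by adding to a compact set the squares $Q_l$ that meet it and filling in the
holes. The union of $Y_k$ and of the finitely many
$Q_l\subset Y_{k+1}\setminus Y_k$ has no holes. Starting from $g_0=0$, the
classical Runge theorem gives an analytic $g_{k+1}$ in $\Omega$ which
approximates $g_k$ on $Y_k$ and $h_l$ on each of these squares. We make the
error less than $2^{-k-1}$ and less than $2^{-k-1}\varepsilon_l$ for all
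$Q_l\subset Y_{k+1}$. Then $h=\lim g_k$ has the required property.
\end{proof}

\subsection{A family of solutions and a particular solution without zeros}

Let $h$ be admissible for $b$. The operator $K_{n,\zeta}=\sum_lK_{n,\zeta,l}$
is linear over the scalars and has norm at most $1/4$. For a constant
$c\in\mathbb{B}$ define
\begin{equation}
w_n(c,\zeta;\cdot)=\sum_{k=0}^\infty K_{n,\zeta}^k\,c,\qquad
P_n(c,\zeta;z)=e^{h(z)}(z-\zeta)^nw_n(c,\zeta;z). \label{Defw}
\end{equation}
Then
\begin{equation}
\|w_n(c,\zeta;\cdot)-c\|\leq|c|/3. \label{Third}
\end{equation}
Differentiating $w_n=c+K_{n,\zeta}w_n$ we obtain
$E_{n,\zeta}\,\partial_{\zb}w_n=b\,\overline{E_{n,\zeta}w_n}$ in $\Omega$. So
$P_n$ is a solution of (\ref{Vek}). If $c\neq0$, it vanishes at $\zeta$ to
order exactly $n$.

\begin{theorem}
\label{ThNonvan}For any locally bounded complex potential in any plane domain,
equation (\ref{Schr}) has a complex solution without zeros.
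\end{theorem}

\begin{proof}
Define $b$ by $b^+=1$ and $b^-=\overline{\nu^+}/4$, and let
$W=P_0(1,\zeta;\cdot)$. For $u=W^+$ and $v=\overline{W^-}$ equation (\ref{Vek})
reads $u_{\zb}=v$, $v_z=\nu^+u/4$. Hence $\Delta u=\nu^+u$, and
$|e^{-h}u-1|\leq1/3$ by (\ref{Third}). Replacing $i$ by $j$ in the values of
$u$ gives the required scalar solution.
\end{proof}

\section{Generating sequences and convergent Taylor series without Condition S}

In Subsections 4.1 and 4.2 the coefficient $b:\Omega\to\mathbb{B}$ is locally
H\"{o}lder continuous and $h$ is an admissible phase for it.

\subsection{A formula for the generating sequence}

Put $\beta=be^{\overline h-h}$, so that $W=e^hU$ solves (\ref{Vek}) if and only
if $U_{\zb}=\beta\overline U$. Let $\beta^L$ equal $\beta$ on
$\Omega_0\cup\dots\cup\Omega_L$ and zero elsewhere in the plane. The operators
\[
\mathcal{R}_{n,\zeta}=(I-K_{n,\zeta})^{-1},\qquad
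\mathcal{R}^L_{n,\zeta}=\Big(I-\sum_{l\leq L}K_{n,\zeta,l}\Big)^{-1}
\]
have norm at most $4/3$, and
$\mathcal{R}^L_{n,\zeta}\to\mathcal{R}_{n,\zeta}$ in norm as $L\to\infty$. If
$g$ is bounded and has compact support, the function
$U=(z-\zeta)^n\mathcal{R}^L_{n,\zeta}(c+Tg)$ satisfies
\begin{equation}
U_{\zb}=\beta^L\overline U+(z-\zeta)^ng\ \text{ in }\mathbb{C},\qquad
U=cz^n+O(|z|^{n-1})\ \text{ at infinity}. \label{Trunc}
\end{equation}
Denote by $\mathcal{P}_n(\zeta)$ the space of sums
$\sum_{k<n}P_k(c_k,\zeta;\cdot)$ with $c_k\in\mathbb{B}$.

\begin{lemma}
\label{LemLim}For all large $L$ let $U^L$ be a solution of
$U_{\zb}=\beta^L\overline U$ in $\mathbb{C}$ which is $O(|z|^{n-1})$ at
infinity, not necessarily uniformly in $L$. If $U^L\to U$ normally in $\Omega$,
then $e^hU\in\mathcal{P}_n(\zeta)$ for every $\zeta\in\Omega$.
\end{lemma}

\begin{proof}
The function $U^L$ is analytic near infinity. By (\ref{Trunc}) we can subtract
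from it solutions $(z-\zeta)^k\mathcal{R}^L_{k,\zeta}c_k$, $k=n-1,\ldots,0$, so
that the difference $Y$ tends to zero at infinity. By Liouville's theorem
$Y=T(\beta^L\overline Y)$. Thus $Y\in X$ and $\|Y\|\leq\|Y\|/4$, that is,
$Y=0$.

So $U^L$ is a scalar linear combination of the $2n$ functions
$(z-\zeta)^k\mathcal{R}^L_{k,\zeta}c$ with $k<n$ and $c=1,i$. They converge
normally to the functions $e^{-h}P_k(c,\zeta;\cdot)$, which are linearly
independent because of their orders of vanishing at $\zeta$. Hence the
coefficients of the combination stay bounded, and we pass to the limit along a
subsequence.
\end{proof}

\medskip

Applying the lemma to
$U^L=(z-\zeta')^n\mathcal{R}^L_{n,\zeta'}c-(z-\zeta)^n\mathcal{R}^L_{n,\zeta}c$
we obtain
\begin{equation}
P_n(c,\zeta';\cdot)-P_n(c,\zeta;\cdot)\in\mathcal{P}_n(\zeta),\qquad
\zeta,\zeta'\in\Omega. \label{Center}
\end{equation}

\begin{theorem}
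\label{ThSeq}The functions
\begin{equation}
F_m(z)=e^{h(z)}w_m(1,z;z),\qquad G_m(z)=e^{h(z)}w_m(i,z;z),\qquad m\geq0,
\label{Seq}
\end{equation}
form generating pairs in $\Omega$. The first is a pair for (\ref{Vek}), and
each of the others is a successor of the preceding one. The formal powers are
\begin{equation}
Z^{(n)}(a,\zeta;z)=P_n(c,\zeta;z),\qquad\text{where }\
a=e^{h(\zeta)}w_n(c,\zeta;\zeta). \label{ZP}
\end{equation}
For all $n\geq0$ and $z,\zeta\in\Omega$ they satisfy
\begin{equation}
\tfrac12|a||z-\zeta|^n\leq\left|e^{h(\zeta)-h(z)}Z^{(n)}(a,\zeta;z)\right|
\leq2|a||z-\zeta|^n. \label{Two}
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{Third}) the linear map $c\mapsto w_m(c,z;z)$ is invertible, so
$\Vc(\overline F_mG_m)\neq0$. We prove by induction the assertion about
$(F_m,G_m)$ together with the identity
\begin{equation}
P_m^{[m]}(c,\zeta;z)=m!\,e^{h(z)}w_m(c,z;z), \label{Ind}
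\end{equation}
where derivatives are taken in the last argument. For $m=0$ both are clear,
since $K_{0,\zeta}$ does not depend on $\zeta$.

Assume them for all $k<m$. Then $W^{[m]}$ is defined for every solution $W$ of
(\ref{Vek}), and it satisfies equation (\ref{Succ}) for the pair
$(F_{m-1},G_{m-1})$. For $k<m$ the function $P_k^{[k]}$ is a constant
combination of $F_k$ and $G_k$, so $P_k^{[k+1]}=0$. Thus the $m$th derivative
annihilates $\mathcal{P}_m(\zeta)$. By (\ref{Center}), $P_m^{[m]}(c,\zeta;z)$
does not depend on $\zeta$, and we may compute it with $\zeta=z$. Lemma
\ref{LemAs}, applied $m$ times, gives
\[
P_m^{[m]}(c,\zeta;\zeta)=m!\,e^{h(\zeta)}w_m(c,\zeta;\zeta).
\]
This proves (\ref{Ind}). Taking $c=1,i$ we see that $F_m$ and $G_m$ are $m$th
derivatives of solutions. Hence they form a successor of $(F_{m-1},G_{m-1})$.

Lemma \ref{LemAs} also gives $P_n^{[k]}(c,\zeta;\zeta)=0$ for $k<n$. Now
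(\ref{ZP}) follows from (\ref{Char}). Finally, (\ref{Two}) follows from
$\frac23|c|\leq|w_n(c,\zeta;z)|\leq\frac43|c|$.
\end{proof}

\begin{remark}
\label{RemEmb}Every generating pair $(F,G)$ for (\ref{Vek}) is embedded in a
generating sequence in the whole of $\Omega$. Theorem \ref{ThSeq} applied to
(\ref{Succ}) gives the pairs with positive indices. The same construction for
$(F,G)^*$, followed by passing to the adjoints, gives those with negative
indices. If $b$ is $\mathbb{C}$-valued, so are the pairs (\ref{Seq}), and
(\ref{Third}) shows that $\operatorname{Im}(\overline F_mG_m)>0$, as the
classical definition requires.
\end{remark}

\subsection{The expansion and Runge theorems}

\begin{theorem}
\label{ThExp}Let $W$ be a solution of (\ref{Vek}) in a disk
$|z-\zeta|<R\leq\infty$ contained in $\Omega$. Then its Taylor series in the
formal powers (\ref{ZP}) converges to $W$ normally in this disk, and
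$a_n=O(\rho^{-n})$ for every $\rho<R$. No other series
$\sum Z^{(n)}(a_n,\zeta;z)$ converges to $W$ near $\zeta$.
\end{theorem}

\begin{proof}
Fix $\rho<R$. Take a smooth real $\chi$ with compact support in the disk, equal
to one for $|z-\zeta|\leq\rho$. Put $U=e^{-h}W$,
$g_n=(z-\zeta)^{-n}\chi_{\zb}U$ and $y_n=\mathcal{R}_{n,\zeta}Tg_n$. By
(\ref{TL4}) we have $\|y_n\|\leq M\rho^{-n}$ with $M$ independent of $n$.

For large $L$ we have
$(\chi U)_{\zb}=\beta^L\overline{\chi U}+\chi_{\zb}U$ in $\mathbb{C}$. By
(\ref{Trunc}), Lemma \ref{LemLim} applies to
$U^L=\chi U-(z-\zeta)^n\mathcal{R}^L_{n,\zeta}Tg_n$. It gives
$S_n\in\mathcal{P}_n(\zeta)$ such that
\begin{equation}
W-S_n=e^h(z-\zeta)^ny_n\qquad\text{for }|z-\zeta|\leq\rho. \label{Rem}
\end{equation}
So $S_n\to W$ normally for $|z-\zeta|<\rho$, and $S_0=0$. The difference
$S_{n+1}-S_n$ belongs to $\mathcal{P}_{n+1}(\zeta)$ and is $O(|z-\zeta|^n)$.
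Hence it equals $Z^{(n)}(a_n,\zeta;\cdot)$, where
$a_n=e^{h(\zeta)}y_n(\zeta)=O(\rho^{-n})$. Since $S_n^{[n]}=0$, Lemma
\ref{LemAs} and (\ref{Rem}) give $W^{[n]}(\zeta)=n!\,a_n$. Thus the $S_n$ are
the partial sums of the Taylor series, whatever $\rho$ was chosen.

Suppose finally that a series in formal powers converges to zero near $\zeta$.
By (\ref{Two}) its coefficients grow at most geometrically. If $a_n$ were the
first nonzero one, the sum would be $a_n(z-\zeta)^n+o(|z-\zeta|^n)$, which is
impossible.
\end{proof}

\medskip

In particular, a solution in a connected open set which vanishes near one point
vanishes identically. This allows us to use the duality argument of Lax
\cite{Lax} and Malgrange \cite{Malgrange}.

\begin{theorem}
\label{ThRunge}Let $\Omega=D$, and let $Q\subset D$ be compact with
$D\setminus Q$ connected. Every solution $W$ of (\ref{Vek}) in a neighborhood
of $Q$ is a uniform limit on $Q$ of finite sums of the formal powers (\ref{ZP})
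with center $0$.
\end{theorem}

\begin{proof}
Let $\ell$ be a continuous scalar linear functional on $C(Q,\mathbb{B})$
annihilating all $e^{-h}Z^{(n)}(a,0;\cdot)$. By the Hahn--Banach theorem it is
enough to show that $\ell(U)=0$ for $U=e^{-h}W$.

Put $\mathcal{G}=\mathcal{R}_{0,0}T$. For $g\in L^4$ and $\psi\in C^1$ with
compact supports in $D$ we have
\[
(\mathcal{G}g)_{\zb}=\beta\,\overline{\mathcal{G}g}+g\ \text{ in }D,\qquad
\mathcal{G}(\psi_{\zb}-\beta\overline\psi)=\psi.
\]
The bilinear form $\Sc(Vg)$ on $\mathbb{B}$ is nondegenerate. So by (\ref{TL4})
there is $V\in L^{4/3}_{\rm loc}(D)$ with
$\ell(\mathcal{G}g)=\Sc\int Vg\,d\sigma$. Consequently
\begin{equation}
\ell(\psi)=\Sc\int V(\psi_{\zb}-\beta\overline\psi)\,d\sigma. \label{Dual}
\end{equation}
Taking $\psi$ supported outside $Q$ we find that
$V_{\zb}=-\overline\beta\,\overline V$ in $D\setminus Q$. There $V$ belongs to
$W^{1,4/3}_{\rm loc}\subset L^4_{\rm loc}$, hence to $W^{1,4}_{\rm loc}$, and
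so it is continuous.

Choose $\rho<R_D$ with $Q\subset\{|z|<\rho\}$. If $g$ is supported in
$|z|>\rho$, then $e^h\mathcal{G}g$ solves (\ref{Vek}) for $|z|<\rho$, and
$\ell(\mathcal{G}g)=0$ by Theorem \ref{ThExp}. Thus $V=0$ for $|z|>\rho$. The
uniqueness property above, applied to the coefficient $-\overline\beta$, gives
$V=0$ in $D\setminus Q$. Now take $\psi=\chi U$ in (\ref{Dual}), where the
cutoff $\chi$ equals one near $Q$. We obtain
$\ell(U)=\Sc\int V\chi_{\zb}U\,d\sigma=0$.
\end{proof}

\subsection{A basis of solutions of the Schr\"{o}dinger equation}

\begin{theorem}
\label{ThMain}Let $\Omega$ be a simply connected domain, $z_0\in\Omega$, and
let $\Phi$ map $\Omega$ conformally onto $D$ with $\Phi(z_0)=0$. Let $\nu$ be a
locally bounded real or complex potential in $\Omega$, and let $f_0$ be any
nonvanishing solution of (\ref{Schr}); one exists by Theorem \ref{ThNonvan}.
Put $f=f_0\circ\Phi^{-1}$, and define $h$ and $w_n$ by (\ref{Phase}) and
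(\ref{Defw}) for $b=-f_z/f$. Then the following statements hold.

\begin{enumerate}
\item The pair $(f_0,i/f_0)$ is embedded in a generating sequence in $\Omega$
in which, for $m\geq1$,
\[
F_m=(\Phi')^me^{h(\Phi)}w_{m-1}(1,\Phi;\Phi),\qquad
G_m=(\Phi')^me^{h(\Phi)}w_{m-1}(i,\Phi;\Phi).
\]

\item The solutions
\[
u_0=f_0,\quad u_{2n-1}=\Sc Z^{(n)}(1,z_0;\cdot),\quad
u_{2n}=\Sc Z^{(n)}(i,z_0;\cdot),\quad n\geq1,
\]
form a basis: every solution $u$ of (\ref{Schr}) in $\Omega$ has a unique
expansion $u=\sum\lambda_ku_k$ converging normally in $\Omega$. It is the
scalar part of the Taylor series of a solution $W$ of (\ref{Main}) with
$\Sc W=u$. For $0<r<\rho<R_D$,
\[
\max_{|\Phi(z)|\leq r}\Big|u(z)-\sum_{k\leq2n}\lambda_ku_k(z)\Big|
=O\left((r/\rho)^n\right),\qquad n\to\infty.
\]

\item Every solution of (\ref{Schr}) in a simply connected subdomain of
$\Omega$ is there a normal limit of linear combinations of the $u_k$.
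\end{enumerate}

If $f_0$ is real, all the $u_k$ are real.
\end{theorem}

\begin{proof}
The function $f$ solves a Schr\"{o}dinger equation in $D$ with the locally
bounded potential $(\nu|\Phi'|^{-2})\circ\Phi^{-1}$. Statement 1 follows from
Theorem \ref{ThSeq}, Remark \ref{RemEmb} and Lemma \ref{LemConf}. By the same
lemma the change of variable only multiplies the coefficient of the $n$th
formal power by $\Phi'(z_0)^{-n}$. This factor cancels in the product of the
two estimates below, so we may assume that $\Omega=D$ and $\Phi(z)=z$.

The functions $Z_1^{(n)}$ are now the formal powers of Theorem \ref{ThSeq}.
From (\ref{Rec}), (\ref{Anti}) and (\ref{Two}), integrating along a radius, we
obtain
\[
|Z^{(n)}(a,0;z)|\leq M_r|a|r^n\qquad\text{for }|z|\leq r<R_D,
\]
with $M_r$ independent of $n$. Let $u=\Sc W$, where $W$ solves (\ref{Main}) and
$\Vc W(0)=0$. By Theorem \ref{ThExp},
\[
\dot W=\sum_{n\geq1}nZ_1^{(n-1)}(a_n,0;\cdot),\qquad a_n=O(\rho^{-n}),
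\]
normally in $D$. Termwise integration gives
$W=\lambda_0f_0+\sum_{n\geq1}Z^{(n)}(a_n,0;\cdot)$ with
$\lambda_0=u(0)/f_0(0)$. Taking scalar parts we obtain the expansion, with
$\lambda_{2n-1}=\Sc a_n$ and $\lambda_{2n}=\Vc a_n$, and the error estimate.

Suppose that $\sum\lambda_ku_k=0$ normally. Evaluation at $0$ gives
$\lambda_0=0$. By interior estimates for (\ref{Schr}) the first derivatives
also converge normally. Applying $2f_0\partial_zf_0^{-1}$ we get
$\sum nZ_1^{(n-1)}(\lambda_{2n-1}+i\lambda_{2n},0;\cdot)=0$, and all
$\lambda_k$ vanish by Theorem \ref{ThExp}.

Finally, let $u=\Sc W$ in a simply connected subdomain. Such a subdomain is
exhausted by closed Jordan regions, so by Theorem \ref{ThRunge} $\dot W$ is a
normal limit of finite sums of the $Z_1^{(n)}$. Apply (\ref{Anti}) with $\zeta$
in the subdomain. Changing the lower limit of the integral adds only a
combination of $f_0$ and $i/f_0$, and statement 3 follows. For a real $f_0$ the
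whole construction is $\mathbb{C}$-valued, so the $u_k$ are real.
\end{proof}

\begin{remark}
The generating pairs need not be computed in order to obtain the solutions. For
$\Omega=D$ and $\Phi(z)=z$, the span of $u_{2n-1}$ and $u_{2n}$ is also spanned
by
\[
f_0(z)\Sc\int_0^z\frac{e^{h(t)}\,t^{n-1}}{f_0(t)}
\sum_{k=0}^\infty\left(K_{n-1,0}^k\,c\right)(t)\,dt,\qquad c=1,i.
\]
The $k$th term of the series is at most $4^{-k}$, for every $n$ and in the
whole domain.
\end{remark}

The choice of the generating sequence matters in all such completeness
statements. The next example answers the question of global completeness for
the sequence of \cite{K05} in the negative.

\begin{example}
\label{ExPeriodic}Let $\Omega$ be the disk $|z|<7$, $\nu=e^{2x}$ and
$f_0=e^\rho$, where $\rho=e^x\sin y$. Since $\rho$ is harmonic, Condition S
holds, and \cite{K05} gives $F_m=e^{mz}f_0$, $G_m=ie^{mz}/f_0$. This sequence
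is obtained by Lemma \ref{LemConf}, with $\Phi=e^z$, from the constant sequence
$(e^y,ie^{-y})$ in the plane. Hence every formal power, with any center, takes
the same value at $0$ and at $2\pi i$. On the other hand,
\[
u=\exp\left(e^x-\frac x2\right)\cos\frac y2
\]
satisfies $u_{xx}=(e^{2x}+\frac14)u$ and $u_{yy}=-\frac14u$. So it solves
(\ref{Schr}), and its values at these two points are $e$ and $-e$. It cannot be
approximated in $\Omega$ by real parts of sums of these formal powers.
\end{example}

\section{Constructions in finitely many steps}

One would like to have Theorem \ref{ThMain} with a finite number of
integrations for each solution, as under Condition S. We prove that this is
impossible even if much more than integration is allowed. In this section only
the unit $i$ is used. All functions are quotients of complex valued
real-analytic functions, and $k=\mathbb{C}(x,y)$. By
$\mathcal{K}\langle t\rangle$ we denote the field generated by a field
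$\mathcal{K}$ and by $t$ with all its partial derivatives.

\begin{definition}
A function $u$ is finitely constructible from $f_0$ if in some subdomain there
are fields $\mathcal{K}_0=k\langle f_0\rangle$ and
$\mathcal{K}_s=\mathcal{K}_{s-1}\langle t_s\rangle$, $s=1,\ldots,N$, such that
$u\in\mathcal{K}_N$ and, for each $s$, the functions $t_s$, $\partial_xt_s$,
$\partial_yt_s$ are algebraically dependent over $\mathcal{K}_{s-1}$.
\end{definition}

Thus at each step one may adjoin any solution of a first-order algebraic
equation with known coefficients. This includes algebraic functions and
antiderivatives. It also includes $t=H(g)$, where $H$ is any analytic function
of one variable and $g$ is known, because $g_yt_x=g_xt_y$. If $f_0$ is real,
the conjugate of such a chain is again such a chain, so real parts may be
taken. For real-analytic data the formal powers of \cite{K05,K06} are therefore
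finitely constructible.

\begin{theorem}
\label{ThNo}Let $f_0$ be a nonvanishing real-analytic solution of (\ref{Schr}).
Suppose that $f_0$ and its partial derivatives are algebraically independent
over $k$. Then the only solutions of (\ref{Schr}) finitely constructible from
$f_0$ are its constant multiples.
\end{theorem}

We linearize the problem by means of K\"{a}hler differentials, as in
\cite{Johnson}. The second step of the proof is the cascade method of Laplace;
for its relation to factorization of operators see \cite{Tsarev}.

\medskip

\begin{proof}
Suppose that $u\in\mathcal{K}=\mathcal{K}_N$ is a solution and $\phi=u/f_0$ is
not constant. Write $\partial=\partial_z$ and
$\overline\partial=\partial_{\zb}$. Let
$\mathcal{D}=\mathcal{K}[\partial,\overline\partial]$ be the ring of
differential operators and $\mathcal{D}_n$ the space of those of order at most
$n$. Dimensions are taken over $\mathcal{K}$, so
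$\dim\mathcal{D}_n=(n+1)(n+2)/2$.

Let $\Lambda$ be the space of K\"{a}hler differentials of $\mathcal{K}$ over
$k$. It is spanned by symbols $dg$, $g\in\mathcal{K}$, where $d$ is a
derivation vanishing on $k$. Differentials of algebraically independent
elements are linearly independent. By \cite{Johnson}, $\Lambda$ is a left
$\mathcal{D}$-module in which $\partial$ and $\overline\partial$ commute with
$d$. Let $\Lambda_s$ be the submodule spanned by $d\mathcal{K}_s$, and put
$\lambda=df_0/f_0$. By hypothesis $\Lambda_0=\mathcal{D}\lambda$ is free. Also
$\Lambda_s=\Lambda_{s-1}+\mathcal{D}\,dt_s$. Applying $d$ to a relation of
least degree between $t_s$, $\partial t_s$ and $\overline\partial t_s$, we find
a nonzero $X_s\in\mathcal{D}_1$ with $X_s\,dt_s\in\Lambda_{s-1}$.

\emph{Step 1.} Put $q=\partial\overline\partial f_0/f_0$,
$\mathcal{L}=\partial\overline\partial-q$ and $v=f_0\,d\phi$. We show that the
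submodule $M$ of $\Lambda/\Lambda_0$ generated by $v$ is isomorphic to
$\mathcal{D}/\mathcal{DL}$. The equation for $\phi$ is
\[
\partial\overline\partial\phi+\frac{\partial f_0}{f_0}\,\overline\partial\phi
+\frac{\overline\partial f_0}{f_0}\,\partial\phi=0.
\]
If one of $\partial\phi$, $\overline\partial\phi$ were zero, so would be the
other. Hence both are nonzero. Apply $d$ to the equation and use
$d(\partial f_0/f_0)=\partial\lambda$ and
$d(\overline\partial f_0/f_0)=\overline\partial\lambda$. This gives
\[
\mathcal{L}v=J\lambda,\qquad
J=-f_0\left((\overline\partial\phi)\,\partial+(\partial\phi)\,\overline\partial\right).
\]
Every operator is congruent modulo $\mathcal{DL}$ to an operator $P$ without
mixed derivatives. Suppose that such a $P\neq0$ satisfies $Pv=Y\lambda$ with
$Y\in\mathcal{D}$. Counting dimensions gives nonzero $A,B\in\mathcal{D}$ with
$AP=B\mathcal{L}$. Then $AY\lambda=BJ\lambda$, and so $AY=BJ$. For the
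principal symbols, which are polynomials in $\xi,\eta$, the two equalities
imply
\[
\operatorname{symb}(P)\operatorname{symb}(J)=\xi\eta\operatorname{symb}(Y).
\]
Since $\operatorname{symb}(J)$ is prime to $\xi\eta$, the symbol of $P$ is
divisible by $\xi\eta$. This contradicts the choice of $P$. So $M$ has the
basis $v$, $\partial^nv$, $\overline\partial{}^nv$, $n\geq1$.

\emph{Step 2.} We show that
\begin{equation}
\dim\mathcal{D}_n\mu\geq2n+1\qquad\text{for every nonzero }\mu\in M.
\label{Growth}
\end{equation}
Put $\alpha_0=0$, $q_0=q$, and for $m\geq1$
\[
\alpha_m=\alpha_{m-1}+\partial q_{m-1}/q_{m-1},\qquad
q_m=q_{m-1}-\overline\partial\alpha_m.
\]
These are rational functions of the independent derivatives of $f_0$.
Differentiation raises the order of such a nonconstant function by exactly one.
So $q_m$ has order exactly $2m+2$ and is not zero. In $M$ put $v_0=v$ and
$v_{m+1}=(\partial-\alpha_m)v_m$. Then $\overline\partial v_1=q_0v_0$, and by
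induction
\[
\overline\partial v_{m+1}=(\partial-\alpha_m)(q_{m-1}v_{m-1})
-(\overline\partial\alpha_m)v_m=q_mv_m.
\]
Define $v_{-1},v_{-2},\ldots$ in the same way with $\partial$ and
$\overline\partial$ interchanged. The $v_m$, $m\in\mathbb{Z}$, form a basis of
$M$. Up to multiples of $v_m$, the element $\partial v_m$ is a nonzero multiple
of $v_{m+1}$, and $\overline\partial v_m$ is a nonzero multiple of $v_{m-1}$.
Therefore $\partial$ raises the largest index occurring in an element by one
and does not lower the smallest. Likewise $\overline\partial$ lowers the
smallest index by one and does not raise the largest. Hence
$\mu,\partial\mu,\ldots,\partial^n\mu,\overline\partial\mu,\ldots,
\overline\partial{}^n\mu$ are independent, which proves (\ref{Growth}).

\emph{Step 3.} Since $\Lambda_N=\Lambda$, there is a least $s\geq1$ for which
$M\cap(\Lambda_s/\Lambda_0)$ contains some $\mu\neq0$. By minimality
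$\mathcal{D}\mu$ is mapped injectively into
$\Lambda_s/\Lambda_{s-1}=\mathcal{D}\tau$, where $\tau$ is the class of $dt_s$.
The image of $\mu$ lies in $\mathcal{D}_p\tau$ for some $p$. As $X_s\tau=0$,
\[
\dim\mathcal{D}_n\mu\leq\dim\mathcal{D}_{n+p}\tau
\leq\dim\mathcal{D}_{n+p}-\dim\mathcal{D}_{n+p-1}=n+p+1.
\]
For $n>p$ this contradicts (\ref{Growth}).
\end{proof}

\begin{example}
In the strip $0<x<1$ take $f_0=\sum_{n\geq1}x^n/n^y>0$ and
$\nu=\Delta f_0/f_0$. By a theorem of Ostrowski \cite{Ostrowski} this function
satisfies no nontrivial algebraic partial differential equation, so Theorem
\ref{ThNo} applies. Not even one successor $(F_1,G_1)$ of $(f_0,i/f_0)$ is
finitely constructible, for otherwise $f_0\operatorname{Re}\int F_1f_0^{-1}dz$
would be a second finitely constructible solution. The hypothesis of the
theorem is preserved by affine changes of variables, by nonzero constant
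factors and by adding a polynomial. Hence such examples are dense among the
positive $C^2$ functions on a closed disk.
\end{example}

\section{Conclusions}

In a simply connected plane domain the Schr\"{o}dinger equation with any
locally bounded potential has a basis of solutions made of formal powers. The
basis is obtained from one nonvanishing solution, which always exists, by
summing geometrically convergent series. Neither symmetry, nor reality of the
potential, nor regularity at the boundary is needed. A construction in finitely
many steps is possible only if the particular solution satisfies an algebraic
differential equation, so some restriction like Condition S is necessary for
it. We have not described all the particular solutions for which a finite
construction exists. The exponents $N_l$ given by our estimates are very large,
and their reduction would be needed for numerical use.

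\end{document}
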